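# The Bracken–Leander theorem by counting roots of a quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracken and Leander proved that $x^{q^2+q+1}$ is differentially 4-uniform on $\mathbb F_{q^4}$, where $q=2^k$. We prove this in a few lines, with no elimination of conjugates and no case distinction. Modulo $\mathbb F_q$, the derivative equation is an ordinary quadratic equation in $x$, and it suffices to count its roots. A short double count then gives the differential spectrum. The same counting principle, applied to a quartic, gives a short proof of the nonlinearity theorem of Dobbertin and of Bracken and Leander.

## 1. Results and previous work

Let $k\ge1$ and $q=2^k$. Let $F\subset K\subset L$ be the fields with $q$, $q^2$ and $q^4$ elements, and let $f(x)=x^{q^2+q+1}$ on $L$. Put
$$
\delta(a,b)=\#\{x\in L: f(x+a)+f(x)=b\},\qquad
W(a,b)=\sum_{x\in L}(-1)^{\mathrm{Tr}_{L/\mathbb F_2}(ax+bf(x))}.
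$$

Our main purpose is to give a simpler proof of the main theorem of [2].

**Theorem 1.** *For every $k\ge1$, we have $\delta(a,b)\le4$ for all $a\ne0$ and all $b$, and the value $4$ is attained.*

The method also proves the following two results.

**Corollary 2.** *Fix $a\neq0$, and let $\omega_i$ be the number of $b\in L$ with $\delta(a,b)=i$. Then*
$$
\omega_0=\frac{5q^4-q^3}{8},\qquad \omega_2=\frac{q^4+q^3}{4},\qquad \omega_4=\frac{q^4-q^3}{8}.
$$

**Theorem 3.** *For all $a$ and all $b\ne0$, we have $|W(a,b)|\in\{0,q^2,2q^2\}$, and the value $2q^2$ is attained. Thus $f$ has nonlinearity $2^{n-1}-2^{n/2}$, where $n=4k$.*

The arXiv version of [2] prints the nonlinearity as $2^{n-1}-2^{n/2-1}$. This is a misprint: the bound proved there is $|W|\le 2^{2k+1}$, as here.

### Previous proofs

Dobbertin [3] determined the nonlinearity for odd $k$. Bracken and Leander [2] extended this to all $k$ and proved the bound $\delta\le4$. Their proof of the bound passes through successive quadratic equations for $x+x^{q^2}$, for $x+x^q$ and for $x$, with cases and subcases.

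The differential spectrum is due to Blondeau, Canteaut and Charpin [1] for odd $k$, and to Xiong and Yan [6] for all $k$, by the method of [2]. Fu gave a shorter proof of the spectrum in 2022. For this history I follow the introduction of [4]; I have not seen Fu's text.

The simplest proof of Theorem 1 that I know of is contained in the explicit solution of the derivative equation by Kim, Mesnager and Kim [4, §3.1]. They add the equation to a conjugate, factor the sum, add a conjugate of the result, and substitute back. This gives a quadratic equation for $x+x^q$. They solve it in two cases, using partial trace polynomials, the trace criterion for quadratic equations and two auxiliary elements. They finish with a translation formula [4, Proposition 3].

### What is new

The three statements are known. The contribution is the following simplification of their proofs.

* **Theorem 1.** We do not eliminate the conjugates of $x$. We absorb them into symmetric functions, which lie in $F$. This gives the one-line identity (3) below. The bound then follows because a polynomial of degree $m\geq1$ maps at most $mq$ points into a coset of $F$. No equation is solved, and there are no cases or auxiliary elements. A reader of [4] who wants only the bound could skip the explicit solution there, but would still need the elimination. Our proof removes that part as well.

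* **Corollary 2.** One double count replaces the trace criteria and enumerations of [4, §3.2].

* **Theorem 3.** The proof in [2], following [3], constructs a basis of $L$ over a subfield and expands $f$ in coordinates. It reaches the bound $4q^2$ and then needs a sign computation to improve this to $2q^2$. We use no coordinates, and obtain $2q^2$ directly from the counting principle with $m=4$.

Some ingredients are shared with earlier work. Taking the relative trace of the derivative equation is the first step of [2]. The translation formulas (2) and (4) are those of [4, Proposition 3], where (2) is also used to finish within a coset of $F$. A form of (3), for an auxiliary element, occurs in the proof of [4, Proposition 6], after the bound has been established. Our observation is that starting from this identity makes the preceding work unnecessary. Symmetric functions of conjugates also appear in Kölsch's recent work [5] on a different exponent, and squaring a quadratic character sum is classical. No result from these papers is assumed below.

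## 2. Proof of Theorem 1

For $x\in L$ write $x_i=x^{q^i}$. Let $e_j(x)$ be the $j$th elementary symmetric function of $x_0,x_1,x_2,x_3$. It is fixed by the $q$th power map, so it lies in $F$. In particular $T=e_1$ is the trace from $L$ to $F$. It is $F$-linear, vanishes on $F$, and satisfies $T(x^2)=T(x)^2$.

Since $f(ax+a)+f(ax)=f(a)\bigl(f(x+1)+f(x)\bigr)$, for each $a\ne0$ the numbers $\delta(a,b)$ are, up to order, the sizes of the fibres of
$$
D(x):=\bigl(f(x+1)+f(x)\bigr)^q=(x_1x_2+x_1x_3+x_2x_3)+(x_1+x_2+x_3)+1. \tag{1}
$$

### The upper bound

Adding $c\in F$ to $x$ adds $c^2$ to the first bracket on the right of (1) and $c$ to the second, so
$$
D(x+c)=D(x)+c^2+c\qquad(c\in F). \tag{2}
$$
Hence *each coset of $F$ contains at most two solutions of $D(x)=b$.*

Put $t=T(x)$. The two brackets equal $e_2(x)+x(t+x)$ and $t+x$, so
$$
D(x)\equiv x^2+(t+1)x \pmod F. \tag{3}
$$
If $D(x)=b$, applying $T$ gives $T(b)=t^2+(t+1)t=t$. So the additive polynomial
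$$
P(X)=X^2+(T(b)+1)X\in F[X],
$$
which depends only on $b$, maps $x$ into $b+F$. It therefore maps the whole coset $x+F$ into $b+F$. But a quadratic maps at most $2q$ points into a set of size $q$. Hence *at most two cosets of $F$ contain a solution.*

So there are at most four solutions. ∎

This is all that is proved in [2, Theorem 1]. We now show that the bound is exact.

### The bound is attained

Write (1) as $D(x)=x_1x_3+(x_2+1)(x_1+x_3+1)$. Adding $h\in K$ to $x$ adds $h$ to $x_2$, and adds $h^q$ to both $x_1$ and $x_3$. Therefore
$$
D(x+h)+D(x)=(h+h^q)(x_1+x_3)+h^{2q}+h\qquad(h\in K). \tag{4}
$$
The map $x\mapsto x_1+x_3=\mathrm{Tr}_{L/K}(x^q)$ takes each value in $K$ exactly $q^2$ times. So for each $h\in K\setminus F$, exactly $q^2$ elements $x$ satisfy $D(x+h)=D(x)$. For any such pair, $x$, $x+1$, $x+h$ and $x+h+1$ are four distinct points of one fibre. ∎

## 3. Proof of Corollary 2

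The fibres of $D$ are stable under $x\mapsto x+1$, so they have size $0$, $2$ or $4$. We count the pairs $(x,h)\in L^2$ with $D(x+h)=D(x)$ and $h\notin\{0,1\}$. A fibre of size $4$ contributes $8$ pairs, and smaller fibres contribute none.

For such a pair, take $P$ as above with $b=D(x)$. Then $P(h)=P(x+h)+P(x)\in F$. So $h$ has degree at most $2$ over $F$, that is, $h\in K$. By (2), $h\notin F$. We have just seen that each $h\in K\setminus F$ occurs in exactly $q^2$ pairs. Hence
$$
8\omega_4=q^2(q^2-q).
$$
The other two values follow from $2\omega_2+4\omega_4=q^4=\omega_0+\omega_2+\omega_4$. ∎

## 4. Proof of Theorem 3

Let $\psi(c)=(-1)^{\mathrm{Tr}_{F/\mathbb F_2}(c)}$ and $\chi=\psi\circ T$ be the canonical additive characters of $F$ and $L$. Both are unchanged when their argument is squared.

Let $H=\ker T$, so that $|H|=q^3$ and $F\subset H$. The character $y\mapsto\chi(ry)$ is trivial on $H$ if and only if $r\in F$. Indeed, it is trivial on $H$ for each $r\in F$, and exactly $|L|/|H|=q$ characters of $L$ are trivial on $H$.

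The substitution $x\mapsto b^qx$ gives $W(a,b)=W(ab^q,\,b^{1+q+q^2+q^3})$. So, to find the possible values of $W$, we may assume $b\in F^*$. Since $T(f(x))=T(x_0x_1x_2)=e_3(x)$, we have
$$
W:=W(a,b)=\sum_{x\in L}\phi(x),\qquad \phi(x)=\psi\bigl(T(ax)+b\,e_3(x)\bigr).
$$

**Step 1: only one coset of $H$ contributes.** For $c\in F$,
$$
e_3(x+c)=e_3(x)+2c\,e_2(x)+3c^2T(x)+4c^3=e_3(x)+c^2T(x).
$$
Hence
$$
\phi(x+c)=\phi(x)\,\psi\bigl(c^2(T(a)^2+bT(x))\bigr).
$$
The average of the last factor over $c\in F$ is $1$ if $T(x)=\tau:=T(a)^2/b$, and $0$ otherwise. Thus
$$
W=\sum_{x\in A}\phi(x),\qquad A=\{x\in L:T(x)=\tau\}.
$$

**Step 2: on this coset the sum is quadratic.** Let $x\in A$ and $h\in H$. Newton's identity $\sum_i x_i^3=e_1^3-3e_1e_2+3e_3$ gives
$$
e_3(x)=T(x^3)+\tau e_2(x)+\tau^3,
$$
and likewise for $x+h\in A$. Also
$$
e_2(x+h)+e_2(x)+e_2(h)=\sum_{i\ne j}x_ih_j=T(x)T(h)+T(xh)=T(xh).
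$$
Therefore
$$
e_3(x+h)+e_3(x)=T\bigl(hx^2+(h^2+\tau h)x\bigr)+T(h^3)+\tau e_2(h).
$$
So, with a sign that does not depend on $x$,
$$
\phi(x)\phi(x+h)=\pm\chi\bigl(bhx^2+b(h^2+\tau h)x\bigr)=\pm\chi\bigl(R(h)x^2\bigr), \tag{5}
$$
where
$$
R(X)=b^2X^4+b^2\tau^2X^2+bX\in F[X].
$$

**Step 3: count roots.** Let $V=\{h\in H:R(h)\in F\}$. Since $R$ is additive, $V$ is a group, and it contains $F$. Since $R$ has degree $4$, we have $|V|\le4q$. So $|V|\in\{q,2q,4q\}$.

As $x$ runs through $A$, its square runs through a coset of $H$. Hence (5) sums to zero over $A$ if $h\in H\setminus V$, and is constant on $A$ if $h\in V$. If this constant is $-1$ for some $h\in V$, then translation by $h$ gives $W=-W$, so $W=0$. Otherwise
$$
W^2=\sum_{h\in H}\sum_{x\in A}\phi(x)\phi(x+h)=q^3|V|\in\{q^4,2q^4,4q^4\}.
$$
Since $W$ is an integer and $2q^4$ is not a square, $|W|\in\{0,q^2,2q^2\}$.

**Step 4: the value $2q^2$ occurs.** Suppose not. Then $|W(a,b)|\le q^2$ for all $a\in L$ and $b\in L^*$. Parseval's identity $\sum_aW(a,b)^2=q^8$ forces $W(a,b)=\pm q^2$ for all these pairs. But $f$ vanishes only at $0$, so
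$$
\sum_{b\in L^*}W(0,b)=q^4\cdot\#\{x:f(x)=0\}-q^4=0.
$$
This sum has an odd number of terms, each equal to $\pm q^2$, which is a contradiction.

The nonlinearity is therefore $2^{n-1}-\tfrac12\cdot2q^2=2^{n-1}-2^{n/2}$. ∎
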